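\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\inj}{inj}

\title{Min-max with an Obstacle by Penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhihan Wang's min-max theorem in a compact manifold whose boundary acts as an obstacle. The theorem realizes the width by a constrained minimal hypersurface which is $C^{1,1}$ near the boundary and has a singular set of codimension at least $7$ in the interior. We replace the obstacle by a conformal factor with bounded gradient, apply the min-max theorem for closed manifolds, and pass to the limit. The approximating hypersurfaces are embedded, so near the obstacle they can be split into graphs before the limit is taken.
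\end{abstract}

\maketitle

\section{Introduction}

In a closed Riemannian manifold, the min-max method of Almgren \cite{Alm65} and Pitts \cite{Pit81}, with the regularity theory of Schoen--Simon \cite{SS81}, realizes the width of a family of cycles as the area of a minimal hypersurface. If the cycles must stay inside a compact manifold $M$ with boundary, then $\partial M$ becomes an obstacle.

\medskip
\textbf{Question:} What realizes the width when nothing is assumed about the curvature of $\partial M$?
\medskip

Two lines of work bear on this.

\medskip
\noindent\textbf{$\bullet$ Minimizing with an obstacle.} The regularity of minimizers is classical: see \cite{Mir71, Tam82} for boundaries of sets and \cite{BK74, CK80, Lin85} for graphs. A minimizer may lie along the obstacle, where its mean curvature need not vanish, and in general it is no better than $C^{1,1}$.

\medskip
\noindent\textbf{$\bullet$ Min-max with an obstacle.} Under a convexity assumption, the maximum principle makes the solution minimal; see for example \cite{DR18}. Wang \cite{Wan20} answered the question with no such assumption.
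\medskip

To state his theorem, let $(M^{n+1},g)$, $n\ge 2$, be a compact oriented manifold with smooth nonempty boundary and inward unit normal $\nu$. Let $\cZ_n(M)$ be the space of integral $n$-cycles in $M$ with the $\bfF$-metric. Fix cubical complexes $Z\subset X$ in $I^m$, for instance $(X,Z)=(I^m,\partial I^m)$, and a continuous map $\Phi_0:X\to\cZ_n(M)$. Let $\Pi$ be the set of sequences of continuous maps $\Phi_i:X\to\cZ_n(M)$ that converge to $\Phi_0$ uniformly on $Z$, and put
\begin{equation}\label{width}
\bfL(\Pi):=\inf_{\{\Phi_i\}\in\Pi}\ \limsup_{i\to\infty}\ \sup_{w\in X}\bfM(\Phi_i(w)),\qquad
\bfL_{\Phi_0,Z}:=\sup_{w\in Z}\bfM(\Phi_0(w)).
\end{equation}

\begin{Thm}[{\cite[Theorems 1.1 and 4.3]{Wan20}}]\label{main}
If $\bfL(\Pi)>\bfL_{\Phi_0,Z}$, then $M$ contains a constrained embedded minimal hypersurface $V$ (Definition \ref{def-constr}) of mass $\bfL(\Pi)$. It is the varifold of an immersed $C^{1,1}$ hypersurface $\Sigma$ of area $\bfL(\Pi)$ with the following properties.
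\begin{enumerate}
\item In $\Int M$, $\Sigma$ is minimal, locally stable and embedded with multiplicity, and its singular set has Hausdorff dimension at most $n-7$.
\item Near each point of $\partial M$, $\Sigma$ is a finite union of ordered $C^{1,1}$ graphs over $\partial M$.
\item $\langle\vec H_\Sigma,\nu\rangle\le 0$ almost everywhere on $\Sigma\cap\partial M$.
\end{enumerate}
\end{Thm}

The proof in \cite{Wan20}, the only one we know of, runs the Almgren--Pitts scheme in the presence of the obstacle. It needs a boundary theory of constrained stationary varifolds, the regularity of mass minimizers with obstacle, and replacements up to the boundary. Its core is a structure theorem which removes sheets from a varifold one at a time. The sheets may touch, and what remains is not known to be constrained stationary, so a separate almost-monotonicity formula has to be proved for it.

The proof given here needs none of these steps. We place $M$ in its double and make area outside $M$ expensive, using a smooth weight that approximates $e^{a\dist(\cdot,M)}$ on the scale $\eps$. For a large \emph{fixed} $a$, retracting onto $M$ then costs at most a factor $e^{a\eps}$ in area, so the penalized widths converge to $\bfL(\Pi)$. The penalized min-max hypersurfaces lie within distance $\eps$ of $M$, and their mean curvature is bounded independently of $\eps$. The penalized metrics have unbounded curvature, so Schoen--Simon compactness does not apply at $\partial M$. However, one blow-up argument shows that the hypersurfaces are almost parallel to $\partial M$ there. Being embedded, they are then unions of disjoint graphs. Each graph solves a scalar equation with bounded right-hand side, and we pass to the limit graph by graph.

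Besides standard varifold theory and elliptic estimates, we quote the min-max and interpolation theorems for closed manifolds, the Schoen--Simon theorem, and the strong maximum principle. These are also inputs to \cite{Wan20}. No result on obstacle problems is assumed. We do not reprove the other theorems of \cite{Wan20}, namely the regularity of arbitrary constrained stable or almost minimizing varifolds and the local rigidity theorem.

Several ideas are borrowed. Penalization is a standard device for variational inequalities \cite[Chapter IV]{KS80}, and modifying the metric near a boundary in order to apply min-max theory occurs in \cite{Mon16, Son23}. We pass Pitts' annulus property to a limit as in Li \cite{Li23}. Lemma \ref{tilt} adapts the blow-up argument of \cite[Lemma 3.4]{Wan20} to the penalized metrics. The $C^{1,1}$ estimate is the Harnack argument of \cite{CK80, Lin85}, which is also used in the appendix of \cite{Wan20}.

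\subsection*{Organization of the paper}
Section \ref{S-pre} states the quoted results and defines the penalized metrics. Section \ref{S-str} proves that limits of penalized minimal hypersurfaces are constrained embedded. Section \ref{S-minmax} compares the widths and proves Theorem \ref{main}. The appendix contains the $C^{1,1}$ estimate.

\section{Preliminaries}\label{S-pre}

\subsection{Notations}\label{S-not}
Attach a short collar $\partial M\times[-t_0,0]$ to $M$, and attach a second copy $M'$ of $M$ to the far end of the collar. This gives a closed manifold $\tilde M$. For $t_0$ small we can extend $g$ smoothly to $\tilde M$ and choose a smooth function $t$ on $\tilde M$ with
\[
M=\{t\ge0\},\qquad M'=\{t\le -t_0\},\qquad g=dt^2+g_t\ \text{ on }\ \{|t|\le t_0\}=\partial M\times[-t_0,t_0].
\]
Thus $\nu=\partial_t$. Put $C_0:=\max|\nabla t|\ge1$, $\kappa:=\max|\nabla^2t|$, and $s^-:=\max\{-s,0\}$ for $s\in\RR$.

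Unless stated otherwise, balls $B_r(p)$, open annuli $A_{s,r}(p)$, masses and mean curvatures refer to $g$. Euclidean balls are written $\BB_r$. Near $p\in\partial M$ we use Fermi coordinates $(x,t)$, where $x\in\RR^n$ are normal coordinates on $\partial M$ centered at $p$, and we put $C_\rho(p):=\{|x|<\rho,\ |t|<\rho\}$. For currents and varifolds we follow \cite{Sim83, Pit81}. In particular $|\Gamma|$ is the varifold of a hypersurface $\Gamma$.

Integral cycles converge in $\bfF$ if and only if they converge as currents and as varifolds, or equivalently as currents and in total mass \cite[2.1]{Pit81}. This notion does not depend on the Riemannian metric. Neither does the boundary condition defining $\Pi$, which says that $\Phi_i(w_i)\to\Phi_0(w)$ whenever $w_i\to w$ in $Z$.

Let $W$ be an integral $n$-varifold in $\tilde M$ with generalized mean curvature $|\vec H|\le H_0$, where $H_0\ge1$. The monotonicity formula \cite[\S17]{Sim83} gives
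\begin{equation}\label{mono}
c\,r^n\le\|W\|(B_r(q))\le C\,\|W\|(\tilde M)\,r^n\qquad\text{for } q\in\spt W,\ 0<r\le 1/H_0,
\end{equation}
with $c=c(\tilde M,g)>0$ and $C=C(\tilde M,g,H_0)$. By Allard's compactness theorem \cite[\S42]{Sim83}, a sequence of such varifolds with bounded mass subconverges to another one. By \eqref{mono}, the supports converge in Hausdorff distance.

\subsection{Minimal hypersurfaces}
By a \textbf{minimal hypersurface} in an open subset $U$ of a Riemannian $(n+1)$-manifold we mean a stationary integral $n$-varifold whose support is a smooth embedded hypersurface outside a relatively closed set of Hausdorff dimension at most $n-7$ (empty if $n\le6$). Its multiplicity is locally constant on the regular part. It is \textbf{stable} in an open set $U'\subset U$ if the second variation of area is nonnegative on normal fields with compact support in the regular part in $U'$.

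\begin{Thm}[Schoen--Simon {\cite[Theorems 1--3]{SS81}}; for (2) see also \cite{Wic14}]\label{SS}
\leavevmode
\begin{enumerate}
\item Let metrics $\gamma_j$ converge to $\gamma$ in $C^\infty_{loc}(U)$, and let stable $\gamma_j$-minimal hypersurfaces $W_j$ in $U$ converge as varifolds to $W$. Then $W$ is a stable $\gamma$-minimal hypersurface in $U$. Near each regular point of $W$, for large $j$, $W_j$ is a sum of smooth graphs over $\spt W$ that converge smoothly to $\spt W$.
\item A stationary integral $n$-varifold in $U$ which is a stable minimal hypersurface in $U\setminus\{p\}$ is a stable minimal hypersurface in $U$.
\end{enumerate}
\end{Thm}

\begin{Thm}[Solomon--White \cite{SW89}, White {\cite[Theorem 4]{Whi10}}]\label{SW}
Let $W$ be a stationary integral $n$-varifold in $\RR^{n+1}$, supported in a closed half-space with boundary $P$. Then $W=k|P|+W'$, where $k\ge0$ is an integer and $\spt W'\cap P=\emptyset$.
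\end{Thm}

In particular, if $W$ is a cone with vertex on $P$, then so is $W'$, and hence $W=k|P|$.

\begin{Thm}[Min-max in closed manifolds]\label{AP}
Let $(N^{n+1},\gamma)$ be closed and oriented, $n\ge2$.
\begin{enumerate}
\item Every continuous map $X\to\cZ_n(N)$ is a uniform limit, in $\bfF$, of maps that are continuous in the mass norm.
\item Let $\Phi_0:X\to\cZ_n(N)$ be continuous, and define $\Pi$ and the numbers \eqref{width} with $(N,\gamma)$ in place of $(M,g)$. If $\bfL(\Pi)>\bfL_{\Phi_0,Z}$, there is a minimal hypersurface in $N$ of mass $\bfL(\Pi)$ which is stable in at least one of any $J$ concentric $\gamma$-annuli whose radii satisfy
\[
0<s_i<r_i<\tfrac12\inj(N,\gamma)\quad(1\le i\le J),\qquad \lambda r_{i+1}<s_i\quad(1\le i<J).
\]
Here $J$ and $\lambda>1$ depend only on $m$.
\end{enumerate}
\end{Thm}

This is the Almgren--Pitts theorem. Conventions vary in the literature, so we indicate where each part is found. Part (1) comes from the discretization and interpolation theorems \cite[13.1, 14.1]{MN14}; see the proof of \cite[Theorem 3.8]{MN16}, which covers integer coefficients and all dimensions. For (2), tightening relative to boundary values is in \cite[\S\S8, 15]{MN14} and \cite[\S1]{Zho20}. Pitts' combinatorial argument \cite[4.9, 4.10]{Pit81} (see also \cite[\S3.1]{Li23}) then gives a stationary varifold that is almost minimizing in one annulus of each such family. His deformation only moves cycles of mass close to $\bfL(\Pi)$, so it does not affect $Z$. Stability follows from \cite[3.3]{Pit81} and regularity from \cite[Theorem 4]{SS81}. These references work within a homotopy class, but they use only that the deformations preserve the class, and this holds for $\Pi$.

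\subsection{Constrained embedded hypersurfaces}

\begin{Def}\label{def-constr}
An integral $n$-varifold $V$ supported in $M$ is a \textbf{constrained embedded minimal hypersurface} if the following hold.
\begin{enumerate}
\item[(a)] $\delta V(Y)\ge0$ for every $C^1$ vector field $Y$ with $\langle Y,\nu\rangle\ge0$ on $\partial M$.
\item[(b)] $V$ is a minimal hypersurface in $\Int M$.
\item[(c)] Each $p\in\partial M$ has a cylinder $C_\rho(p)$ in which $V=\sum_{i=1}^k|\graph u_i|$, with $k\ge0$ and $C^{1,1}$ functions $0\le u_1\le\dots\le u_k$. If $u_i(x)=u_l(x)>0$, then $u_i=u_l$ on the component of $\{u_i>0\}$ containing $x$.
\end{enumerate}
\end{Def}

Condition (a) is constrained stationarity in the sense of \cite{Wan20}. Conditions (b) and (c) give the local description in \cite[Definition 2.8]{Wan20}. At an interior point, the sheets required there are the local components of the regular part, repeated according to multiplicity; distinct components have disjoint closures by \cite{Ilm96}.

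\begin{Rem}[{cf.\ \cite[Remark 2.9]{Wan20}}]\label{immersed}
Such a $V$ comes from an immersed hypersurface. Let $\Sigma$ be the set of pairs $(q,l)$, where $q\in\spt V$ is not an interior singular point and $l$ is an integer between $1$ and the density of $V$ at $q$. As charts take the sets $D\times\{l\}$, for small discs $D$ in the interior regular part, and the maps
\[
x\mapsto\big((x,u_i(x)),\ \#\{i'\le i:\ u_{i'}(x)=u_i(x)\}\big)
\]
for the graphs in (c). By (c), the second entry is locally constant on $\{u_i>0\}$. Also, the ordered list of germs of sheets through a point does not depend on the cylinder. So the charts are compatible, and $(q,l)\mapsto q$ is a $C^{1,1}$ immersion whose varifold is $V$.
\end{Rem}

\subsection{Obstacle problem}
In Fermi coordinates, the graph $\{t=u(x)\}$ has area $\int F(x,u,Du)\,dx$, where
\[
F(x,z,\xi):=\sqrt{\det g_z(x)}\,\sqrt{1+g_z^{kl}(x)\xi_k\xi_l}.
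\]
The Euler--Lagrange operator $\scM u:=-\dv F_\xi(x,u,Du)+F_z(x,u,Du)$ is uniformly elliptic for $|Du|\le1$. The following is proved in the appendix.

\begin{Lem}\label{C11}
Let $u:\BB_\rho\to[0,t_0)$ be Lipschitz, with $u(0)=0$ and $|Du|\le1$. Suppose that $\scM u=h\in L^\infty$ weakly in $\BB_\rho$, and that $u$ is smooth with $\scM u=0$ on $\{u>0\}$. Then $u\in C^{1,1}(\BB_{\rho/10})$.
\end{Lem}

\subsection{Penalized metrics}
Fix a smooth convex function $\beta$ on $\RR$ with $\beta=0$ on $[0,\infty)$ and $\beta'=-1$ on $(-\infty,-1]$. For $a\ge1$, to be fixed in Section \ref{S-minmax}, and $\eps>0$, define
\[
f_\eps:=a\eps\,\beta(t/\eps),\qquad g_\eps:=e^{2f_\eps/n}g .
\]
Then $g_\eps=g$ on $M$, the $g_\eps$-mass of a cycle is $\bfM_\eps(T)=\int e^{f_\eps}d\|T\|$, and
\begin{equation}\label{f}
at^--a\eps\le f_\eps\le at^-,\qquad f_\eps\ge0,\qquad |\nabla f_\eps|\le C_0a .
\end{equation}
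We regard a $g_\eps$-minimal hypersurface $W$ as an integral varifold for $g$, with the same support and multiplicity. Stability of $W$ always refers to $g_\eps$. Stationarity means that
\begin{equation}\label{first}
\int e^{f_\eps}\big(\dv^SY+\langle\nabla f_\eps,Y\rangle\big)\,dW(q,S)=0
\end{equation}
for all $C^1$ vector fields $Y$. Replacing $Y$ by $e^{-f_\eps}Y$ shows that the generalized mean curvature of $W$ is $(\nabla f_\eps)^\perp$. Hence
\begin{equation}\label{H}
|\vec H_W|\le C_0a\qquad\text{for every }\eps .
\end{equation}
If $W$ contains a smooth graph $\{t=u(x)\}$, then $u$ solves the Euler--Lagrange equation of $\int e^{f_\eps}F$, namely
\begin{equation}\label{EL}
\scM u=-a\,\beta'(u/\eps)\,\big(F-F_\xi\cdot Du\big),\qquad\text{where }\ F-F_\xi\cdot\xi=\frac{\det g_z}{F}>0 .
\end{equation}
Therefore $0\le\scM u\le C$ with $C$ independent of $\eps$, and $\scM u=0$ where $u>0$.

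\section{A structure theorem for penalized limits}\label{S-str}

In this section $a$ is fixed, and constants may depend on it.

\begin{Thm}\label{structure}
Let $\eps_j\to0$. Let $V_j$ be $g_{\eps_j}$-minimal hypersurfaces in $\tilde M$, supported in $\{t\ge-\eps_j\}$, that converge as varifolds to $V$. Assume:
\begin{enumerate}
\item[$(*)$] for each $p\in M$ there is $r>0$ such that, for every $s\in(0,r)$, $V_j$ is stable in $A_{s,r}(p)$ for infinitely many $j$.
\end{enumerate}
Then $V$ is a constrained embedded minimal hypersurface in $M$, and it is locally stable in $\Int M$. Each graph in Definition \ref{def-constr}(c) satisfies $\langle\vec H,\nu\rangle\le0$ almost everywhere on its intersection with $\partial M$.
\end{Thm}

The proof rests on a tilt estimate that is uniform in $\eps$ and in the scale.

\begin{Lem}\label{tilt}
For each $\Lambda$ there is $\tau\in(0,1)$ with the following property. Let $W$ be a $g_\eps$-minimal hypersurface in $\tilde M$, supported in $\{t\ge-\eps\}$, with $\|W\|(\tilde M)\le\Lambda$. Suppose that $q\in\spt W$, that $W$ is stable in $B_r(q)$ for some $r\le1$, and that
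\[
t(q)+2\eps\le\tau r .
\]
Then $q$ is a regular point of $W$, and the tangential gradient of $t$ satisfies $|\nabla^Wt|(q)\le\frac12$.
\end{Lem}

\begin{proof}
Suppose that the conclusion fails for $W_j,\eps_j,q_j,r_j$ with $d_j:=t(q_j)+2\eps_j\le r_j/j$. Note that $\eps_j\le d_j\to0$. Take Fermi coordinates centered at the foot point of $q_j$ on $\partial M$, and rescale by
\[
(y,z):=\big(x/d_j,\ (t+2\eps_j)/d_j\big).
\]
Then $q_j$ becomes $e:=(0,1)$, the balls $B_{r_j}(q_j)$ exhaust $\RR^{n+1}$, and $d_j^{-2}g$ converges locally smoothly to the Euclidean metric. By \eqref{mono} and \eqref{H}, the rescaled $W_j$ subconverge to a stationary integral varifold $W_\infty$ in $\RR^{n+1}$ with
\[
e\in\spt W_\infty\subset\{z\ge0\},\qquad \|W_\infty\|(\BB_R(e))\le CR^n\quad\text{for all }R.
\]

In the new coordinates, $f_{\eps_j}=a\eps_j\,\beta(zd_j/\eps_j-2)$. Fix $\sigma>0$. If $d_j/\eps_j\ge2/\sigma$, this function vanishes on $\{z\ge\sigma\}$. Otherwise its derivatives of order $l\ge0$ are bounded there by $C_l\,\eps_j(2/\sigma)^l$. So $d_j^{-2}g_{\eps_j}$ converges to the Euclidean metric in $C^\infty_{loc}(\{z>0\})$. By Theorem \ref{SS}, $W_\infty$ is a stable minimal hypersurface in $\{z>0\}$.

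Let $P:=\{z=0\}$. By Theorem \ref{SW}, $W_\infty=k|P|+W'$ with $\spt W'\subset\{z>0\}$. Thus $W'$ is a stable minimal hypersurface in all of $\RR^{n+1}$. Translate $e$ to the origin and dilate $W'$ by factors tending to $0$. By the area bound and monotonicity, a subsequence converges to a nonzero stationary cone in $\{z\ge0\}$. This cone is a multiple of $|P|$, so by Theorem \ref{SS} the convergence is smooth near the origin. Dilations change neither the regularity of the center nor its tangent plane. Hence $e$ is a regular point of $W'$, with tangent plane parallel to $P$.

By Theorem \ref{SS} once more, the rescaled $W_j$ converge to $W'$ smoothly near $e$. So $q_j$ is regular for large $j$ and $|\nabla^{W_j}t|(q_j)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By \eqref{H}, $V$ is an integral varifold with bounded mean curvature in $\tilde M$, and $\spt V_j\to\spt V$. In particular $\spt V\subset M$.

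In $\Int M$ we have $g_{\eps_j}=g$, so $V$ is stationary there. By $(*)$ and Theorem \ref{SS}(1), $V$ is a stable minimal hypersurface in a punctured ball about each interior point. By Theorem \ref{SS}(2) the same holds in the whole ball. This proves (b) and local stability.

Now let $p\in\partial M\cap\spt V$. Take $r\le1$ as in $(*)$, and pass to a subsequence so that $V_j$ is stable in $A_{s_j,r}(p)$ with $s_j\to0$. Let $\tau$ be given by Lemma \ref{tilt} for $\Lambda=\sup_j\|V_j\|(\tilde M)$.

\medskip
\noindent\textbf{Step 1. The $V_j$ are graphs away from $p$.}
Every tangent cone of $V$ at $p$ is a stationary integral cone in a half-space, so it is a multiple of $|T_p\partial M|$. By \eqref{mono}, it follows that $t(q)=o(\dist(q,p))$ as $q\to p$ in $\spt V$. Choose $\rho<\min\{r,t_0\}$ so small that $\overline{C_\rho(p)}\subset B_{r/2}(p)$, that $g$ is nearly Euclidean in the coordinates on $\overline{C_\rho(p)}$, and that
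\begin{equation}\label{cone}
\spt V\cap\overline{C_\rho(p)}\subset\{0\le t\le\tau|x|/8\}.
\end{equation}

Fix $\sigma\in(0,\rho/2)$. By \eqref{cone} and the convergence of supports, for large $j$ every $q=(x,t)\in\spt V_j\cap\overline{C_\rho(p)}$ with $|x|\ge\sigma$ satisfies
\[
t+2\eps_j\le\tau|x|/4,\qquad B_{|x|/4}(q)\subset A_{s_j,r}(p).
\]
Lemma \ref{tilt} applies at each such $q$, with radius $|x|/4$. So $\spt V_j\cap C_\rho(p)\cap\{|x|>\sigma\}$ is a smooth embedded hypersurface transverse to $\partial_t$, and it stays away from $\{|t|=\rho\}$. Its projection to the annulus $\{\sigma<|x|<\rho\}$ is a proper local diffeomorphism, hence a finite covering. The covering is trivial, because each fiber is ordered by $t$. Repeating sheets according to multiplicity, we obtain
\[
V_j=\sum_{i=1}^{k}|\graph u_{j,i}|\ \text{ in }C_\rho(p)\cap\{|x|>\sigma\},\qquad
-\eps_j\le u_{j,1}\le\dots\le u_{j,k},\qquad |Du_{j,i}|\le1 .
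\]
The number of sheets is bounded by $C\Lambda\rho^{-n}$. After passing to a subsequence, we may assume that $k$ is independent of $j$ and that this description holds with $\sigma=\sigma_j\to0$.

\medskip
\noindent\textbf{Step 2. The limit graphs are $C^{1,1}$.}
By \eqref{EL}, $0\le\scM u_{j,i}\le C$. The H\"older estimate for the gradient \cite[Theorem 13.1]{GT01} bounds $u_{j,i}$ in $C^{1,\alpha}_{loc}(\BB_\rho\setminus\{0\})$, uniformly in $j$. So along a subsequence $u_{j,i}\to u_i$ in $C^1_{loc}(\BB_\rho\setminus\{0\})$, where
\[
0\le u_1\le\dots\le u_k\le\tau|x|/8,\qquad |Du_i|\le1,\qquad \scM u_i=h_i\ \text{ weakly},\qquad 0\le h_i\le C .
\]
On compact subsets of $\{u_i>0\}$ we have $\scM u_{j,i}=0$ for large $j$. Hence $u_i$ is smooth and $h_i=0$ on $\{u_i>0\}$.

Setting $u_i(0)=0$ makes $u_i$ Lipschitz on $\BB_\rho$. The equation $\scM u_i=h_i$ holds weakly across the origin: since $F_\xi$ and $F_z$ are bounded, cutting off a test function in $\BB_\sigma$ produces an error $O(\sigma^{n-1})$, and $n\ge2$. By Lemma \ref{C11}, $u_i\in C^{1,1}(\BB_{\rho/10})$.

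By \eqref{cone}, $\spt V$ meets the axis $\{x=0\}$ only at $p$, which carries no mass. So $V=\sum_i|\graph u_i|$ in $C_{\rho/10}(p)$. Where they are positive, the $u_i$ are ordered smooth solutions of $\scM u=0$. The strong maximum principle then gives the last assertion of (c). At points of $\partial M\setminus\spt V$, (c) holds with $k=0$.

\medskip
\noindent\textbf{Step 3. The sign of the mean curvature.}
The $C^{1,1}$ hypersurface $\Gamma=\graph u_i$ over $\BB_{\rho/10}$ has a bounded mean curvature vector $\vec H$, which vanishes on $\Gamma\setminus\partial M$. For $0\le\varphi\in C^1_c(\BB_{\rho/10})$,
\[
-\int_\Gamma\varphi\,\langle\vec H,\partial_t\rangle=\frac{d}{ds}\Big|_{s=0}\int F(x,u_i+s\varphi,Du_i+sD\varphi)\,dx=\int h_i\varphi\,dx\ge0 .
\]
Since $u_i\ge0$, $\Gamma$ is tangent to $\partial M$ wherever it meets it. So $\vec H$ is a nonpositive multiple of $\nu$ almost everywhere on $\Gamma\cap\partial M$. Consequently $\delta|\Gamma|(Y)=-\int_\Gamma\langle\vec H,Y\rangle\ge0$ for every $Y$ with compact support in $C_{\rho/10}(p)$ and $\langle Y,\nu\rangle\ge0$ on $\partial M$. Summing over $i$ and using a partition of unity proves (a).
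\end{proof}

\section{Min-max with obstacle}\label{S-minmax}

Write $L:=\bfL(\Pi)$. It is finite, because the constant sequence $\Phi_0$ belongs to $\Pi$. Regard $\Phi_0$ as a map into $\cZ_n(\tilde M)$. Let $\tilde\Pi$ be the corresponding class of sequences in $\tilde M$, and let $L_\eps$ be its width for the metric $g_\eps$.

\subsection{Widths and confinement}

\begin{Lem}\label{penalty}
If $a$ is large enough, then for all $\eps\in(0,t_0/2)$:
\begin{enumerate}
\item $e^{-a\eps}L\le L_\eps\le L$;
\item every $g_\eps$-minimal hypersurface $W$ in $\tilde M$ with $g_\eps$-mass at most $L$ is supported in $\{t\ge-\eps\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We have $L_\eps\le L$ because $\Pi\subset\tilde\Pi$ and $g_\eps=g$ on $M$.

For the other inequality, define a Lipschitz retraction $\pi:\tilde M\to M$. It is the identity on $M$, the projection $(x,t)\mapsto(x,0)$ on the attached collar, and the identification with $M$ on $M'$. Since $\partial_tg_t=2\nabla^2t$, the local Lipschitz constant of $\pi$ is at most $e^{\kappa t^-}$ on $\{t>-t_0\}$. On the remaining set $M'$ it is bounded, and $t^-\ge t_0$. So for large $a$ its $n$-th power is at most $e^{at^-}$ everywhere. By \eqref{f},
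\begin{equation}\label{retract}
\bfM(\pi_\sharp T)\le\int e^{at^-}d\|T\|\le e^{a\eps}\,\bfM_\eps(T)\qquad\text{for all }T\in\cZ_n(\tilde M).
\end{equation}

Let $\{\Phi_i\}\in\tilde\Pi$. By Theorem \ref{AP}(1), we may assume that each $\Phi_i$ is continuous in the mass norm, without changing $\limsup_i\sup_X\bfM_\eps(\Phi_i)$. Then $\pi_\sharp\Phi_i:X\to\cZ_n(M)$ is continuous in the mass norm, hence in $\bfF$.

To check the boundary condition, let $w_i\to w$ in $Z$, and put $T_i=\Phi_i(w_i)$ and $T=\Phi_0(w)$. Then $T_i\to T$ in $\bfF$, so $\pi_\sharp T_i\to\pi_\sharp T=T$ in the flat norm. The weight $e^{at^-}$ is continuous and equals $1$ on $\spt T$. So the first inequality in \eqref{retract} gives $\limsup_i\bfM(\pi_\sharp T_i)\le\bfM(T)$. By lower semicontinuity the masses converge, and therefore $\pi_\sharp T_i\to T$ in $\bfF$. Thus $\{\pi_\sharp\Phi_i\}\in\Pi$, and \eqref{retract} yields $L\le e^{a\eps}L_\eps$.

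\medskip
(2) Suppose that $q\in\spt W$ and $t(q)\le-t_0$. On the ball of radius $1/(C_0a)$ about $q$ we have $t\le-t_0+1/a$, so $f_\eps\ge at_0/2-1$ there. By \eqref{mono} and \eqref{H}, the $g_\eps$-mass of $W$ is at least
\[
c\,(C_0a)^{-n}\,e^{at_0/2-1}.
\]
Since $c$ is independent of $a$ and $\eps$, this exceeds $L$ for large $a$. Hence $\spt W\subset\{t>-t_0\}$.

Now take $Y=-\psi(t)\nabla t$ in \eqref{first}, where $\psi(t):=((t+\eps)^-)^2$. Then $\psi'\le0$, and $\nabla f_\eps=-a\nabla t$ wherever $\psi>0$. Therefore
\[
0=\int e^{f_\eps}\Big(-\psi'\,|\nabla^St|^2+\psi\,\big(a-\dv^S\nabla t\big)\Big)\,dW\ge(a-n\kappa)\int e^{f_\eps}\psi\,d\|W\| .
\]
If $a>n\kappa$, this forces $\psi=0$ on $\spt W$.
\end{proof}

\subsection{Min-max construction}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $a$ as in Lemma \ref{penalty}, and let $\eps_j\to0$. The number $\bfL_{\Phi_0,Z}$ is the same for $g$ and for $g_{\eps_j}$, and $L_{\eps_j}\to L>\bfL_{\Phi_0,Z}$. So for large $j$, Theorem \ref{AP}(2) gives a $g_{\eps_j}$-minimal hypersurface $V_j$ in $\tilde M$ with $g_{\eps_j}$-mass $L_{\eps_j}$. By Lemma \ref{penalty}(2), $V_j$ is supported in $\{t\ge-\eps_j\}$, where $0\le f_{\eps_j}\le a\eps_j$. Hence $\|V_j\|(\tilde M)\to L$, and a subsequence converges to a varifold $V$ of mass $L$.

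It remains to verify $(*)$. By \eqref{f}, $g\le g_\eps\le Q^2g$ with $Q$ independent of $\eps$. The injectivity radii of the $g_\eps$ also have a uniform lower bound $\iota>0$. Indeed, $\nabla f_\eps$ is uniformly bounded, and $\nabla^2f_\eps\ge-a\kappa g$ because $\beta$ is convex. So the sectional curvature of the conformal metric $g_\eps$ is uniformly bounded above. Closed $g_\eps$-geodesics have uniformly bounded curvature with respect to $g$, so their lengths are uniformly bounded below. Klingenberg's lemma now gives $\iota$.

Suppose that $(*)$ fails at $p$. Then for every $r>0$ there is $s\in(0,r)$ such that $V_j$ is unstable in $A_{s,r}(p)$ for all large $j$. Start with $r_1<\iota/(2Q)$, take the corresponding $s_1$, then take $r_2<s_1/(\lambda Q)$, and continue for $J$ steps. For large $j$, $V_j$ is unstable in all $J$ annuli $A_{s_i,r_i}(p)$. These lie in the $g_{\eps_j}$-annuli with radii $s_i$ and $Qr_i$, which contradicts Theorem \ref{AP}(2).

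Thus Theorem \ref{structure} applies to $V$. Together with Remark \ref{immersed}, it gives all the assertions of Theorem \ref{main}.
\end{proof}

\appendix
\section{The $C^{1,1}$ estimate}

\begin{proof}[Proof of Lemma \ref{C11}]
From the formula for $F$ we have $F_\xi(x,u,Du)=G\,Du$, where
\[
G(x):=\frac{\det g_{u(x)}(x)}{F(x,u,Du)}\;g_{u(x)}^{-1}(x)
\]
is a bounded, uniformly positive definite matrix. So $u$ is a nonnegative weak solution of the linear equation
\begin{equation}\label{linear}
\dv(G\,Du)=F_z(x,u,Du)-h\in L^\infty .
\end{equation}
The Harnack inequality \cite[Theorems 8.17 and 8.18]{GT01} gives
\begin{equation}\label{quad}
\sup_{\BB_r(x_0)}u\le Cr^2\qquad\text{whenever }u(x_0)=0\text{ and }\BB_{4r}(x_0)\subset\BB_\rho .
\end{equation}
In particular, $u$ is differentiable with $Du=0$ at each of its zeros.

Let $x\in\BB_{\rho/10}$ with $u(x)>0$, and put $d=d(x):=\dist(x,\{u=0\})$. Then $d\le|x|$, because $u(0)=0$. Applying \eqref{quad} at a nearest zero, with $r=2d$, shows that $0<u\le Cd^2$ on $\BB_d(x)$. The function $v(y):=u(x+d\,y)/d$ is smooth on $\BB_1$ and satisfies $0<v\le Cd$, $|Dv|\le1$ and
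\[
\dv F_\xi(x+d\,y,\,d\,v,\,Dv)=d\,F_z(x+d\,y,\,d\,v,\,Dv).
\]
By \cite[Theorem 13.1]{GT01} and Schauder estimates, $v$ is bounded in $C^3(\BB_{3/4})$ independently of $x$. Write this equation in the linear form \eqref{linear}. On $\BB_{3/4}$, its coefficients are then bounded in $C^2$ and its right-hand side is $O(d)$ in $C^1$. The linear Schauder estimate gives $\|v\|_{C^2(\BB_{1/2})}\le C(\sup v+d)\le Cd$. Scaling back,
\[
|Du(x)|\le C\,d(x),\qquad |D^2u(x)|\le C .
\]

Finally, let $x,x'\in\BB_{\rho/10}$. If the segment joining them avoids $\{u=0\}$, integrating the Hessian bound gives $|Du(x)-Du(x')|\le C|x-x'|$. Otherwise $d(x)+d(x')\le|x-x'|$, and the gradient bound gives the same inequality.
\end{proof}

\end{document}
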